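\documentclass[11pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Pol}{\mathcal{P}}

\begin{document}
\title{Orthogonal projections over prime fields by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be a prime, and let $E\subset\F_p^2$ have $p^a\le p$ points. Lund, Pham, and Vinh showed that, for $p^{a/2}\le p^s\le p^a/2$, the number of directions in which the projection of $E$ has fewer than $p^s$ elements is
\[
O\bigl(\min\{p^{\frac52s-a},\ p^{6s-3a},\ p^s\}\bigr).
\]
The sharp bound $O(p^{2s-a})$, conjectured by Chen, has since been derived from the Szemer\'edi--Trotter theorem over prime fields of Lewko and of Miao and Xie. We give a short direct proof of the sharp bound, and hence of the theorem of Lund, Pham, and Vinh. It consists of two dimension counts in $\F_p[x,y]$ and a count of pairs of points. The first dimension count adapts Lewko's interpolation argument. The second replaces the factorization and B\'ezout-type arguments of the earlier proofs. No incidence theorem is used.
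\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the directions in which a subset of the plane over a prime field has a small projection. The model for such questions is the theorem of Marstrand \cite{Mar} and Mattila \cite{Mat}, by which almost every orthogonal projection of a Borel set in Euclidean space has the largest dimension possible. Over a finite field, one replaces dimension by size and counts the directions that fail. Throughout, $p$ denotes a prime.

A \emph{direction} is a one-dimensional subspace $V$ of $\F_p^2$, so there are $p+1$ directions. The \emph{projection} $\pi^V(E)$ of a set $E\subset\F_p^2$ is the set of translates of $V$ that meet $E$. For $|E|=p^a$ with $a>0$, the exceptional set at level $s$ is
\[
T_s^{1,2}(E):=\{V:\ |\pi^V(E)|<p^s\}.
\]
Chen \cite{Chen} proved that\footnote{We write $X\ll Y$ or $Y\gg X$ when $X\le CY$ for an absolute constant $C$.} $|T_s^{1,2}(E)|\ll p^s$ when $a\le 1$ and $p^s$ is small compared with $|E|$. He also proposed the following improvement, whose exponent is attained by examples of Bright and Gan \cite{BG}.

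\begin{conjecture}[Chen, \cite{Chen}]\label{conj}
If $E\subset\F_p^2$ has $|E|=p^a\le p$ and $p^{a/2}\le p^s\le p^a/2$, then
\[
|T_s^{1,2}(E)|\ll p^{2s-a}.
\]
\end{conjecture}

Lund, Pham, and Vinh improved Chen's estimate for $s<2a/3$. Their proof rests on the incidence bound of Stevens and de Zeeuw \cite{SdZ} for Cartesian products, which in turn relies on Rudnev's point-plane theorem \cite{Rud}.

\begin{theorem}[Lund--Pham--Vinh, {\cite[Theorem 1.4]{LPV}}]\label{thm:LPV}
If $E\subset\F_p^2$ has $|E|=p^a\le p$ and $p^{a/2}\le p^s\le p^a/2$, then
\[
|T_s^{1,2}(E)|\ll\min\bigl\{p^{6s-3a},\ p^{\frac52s-a},\ p^s\bigr\}.
\]
\end{theorem}

In \cite{LPV}, both statements are printed with the range $a/2\le s\le a$. The condition $p^s\le p^a/2$ appears in the proof there \cite[Proposition 3.1]{LPV}. Some condition of this kind is needed, because both statements are false at $s=a$; see the first remark at the end of this section. Our result covers all $a/2\le s<a$.

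In September 2026, Lewko \cite{Lew} and, independently, Miao and Xie \cite{MX} proved that any set $P$ of points and any set $L$ of lines in $\F_p^2$ satisfy
\begin{equation}\label{eq:ST}
I(P,L)\ll |P|^{2/3}|L|^{2/3}+|P|+|L|+\frac{|P||L|}{p},
\end{equation}
where $I(P,L)$ is the number of incidences. This bound implies Conjecture \ref{conj}, and so also Theorem \ref{thm:LPV}. To our knowledge, Lewko's argument gives the simplest proof of either statement so far.

Our purpose is to give a simpler, self-contained proof, with the following explicit bound.

\begin{theorem}\label{thm:main}
Let $a/2\le s<a\le 1$, and let $E\subset\F_p^2$ with $|E|=p^a$. Then
\[
|T_s^{1,2}(E)|\le\frac{128\,p^{2s}}{p^a-p^s}.
\]
\end{theorem}

For $p^s\le p^a/2$, the right side is at most $256\,p^{2s-a}$, which is Conjecture \ref{conj}. Theorem \ref{thm:LPV} follows, since
\[
2s-a\le\min\bigl\{6s-3a,\ \tfrac52s-a,\ s\bigr\}\qquad\text{for }0<a/2\le s\le a.
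\]
For arbitrary $a/2\le s<a$, the same conclusions hold with the constant $128/(1-2^{s-a})$, which depends only on $a-s$.

We deduce Theorem \ref{thm:main} from a comparison between projections: if many of them are small, then none of them can be very large.

\begin{theorem}\label{thm:compare}
Let $N$ be a positive integer with $2N\le p$, and let $E\subset\F_p^2$. Suppose that $|\pi^V(E)|\le N$ for $t\ge2$ distinct directions $V$. Then every direction $W$ satisfies
\[
|\pi^W(E)|\le 2N+\frac{32N^2}{t}.
\]
\end{theorem}

\paragraph{Main ideas of the proof of Theorem \ref{thm:compare}.}
Take $W$ to be vertical. Each of the $t$ small projections gives a polynomial of degree at most $N$ that vanishes on $E$ and is constant in the corresponding direction. From linear relations among multiples of these polynomials, we obtain a nonzero $f$ of degree less than $2N$ whose derivatives $\partial_y^jf$, for $j\le t/4$, all vanish on $E$. Two of the small projections also place $E$ in an $N\times N$ grid. Hence each $e\in E$ is separated from the rest of $E$ by a polynomial $\delta_e$ of degree less than $2N$. After we discard the points on at most $2N$ vertical lines, the products $\delta_e\,\partial_y^jf$ are linearly independent. They lie in a space of dimension at most $8N^2$, so at most $32N^2/t$ points remain.

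The plan of forcing high-order vanishing along an auxiliary family of parallel lines is due to Lewko \cite{Lew}. He interpolates a polynomial $S(x,y,z)$ in which $z$ stands for a slope. Lemma \ref{lem:construct} below is a two-variable version of his construction: our $f$ is the leading coefficient in $z$ of such an $S$. Differentiation along the lines, in the form $\partial_x+z\partial_y$, is also used in \cite{MX}.

The main saving is in the second step. To bound the total order of vanishing, Lewko passes to the squarefree part of $S$, extends scalars to $\F_p(z)$, and checks by Gauss's lemma that squarefreeness survives. He then removes the factors that are constant along the auxiliary lines, shows that what is left is coprime to its derivative, and proves a B\'ezout-type inequality for this pair \cite[Sections 3 and 4]{Lew}. Miao and Xie use a factorization into irreducibles, a Sylvester resultant, and B\'ezout's theorem \cite[Sections 2 and 3]{MX}. Here all of this is replaced by Lemma \ref{lem:count}, which applies to $f$ whether or not it has repeated factors. Proving independence by comparing orders of vanishing is a familiar device, for example from Stepanov's method \cite{Ste}. What we have not found in earlier work is its application to the products $\delta_e\,\partial_y^jf$. The papers \cite{Lew,MX} prove the more general bound \eqref{eq:ST}, which we neither use nor reprove.

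Two remarks on the hypotheses are in order.

First, the endpoint $s=a$ has to be excluded. For large $p$, put $r=\lfloor\sqrt p/2\rfloor$ and
\[
A=\{1,\dots,r-1\}\cup\{r,2r,\dots,r^2\},\qquad E=\{(u,u^2):u\in A\}.
\]
The chord joining $(u,u^2)$ to $(u',u'^2)$ has slope $u+u'$. The sums $i+jr$ with $1\le i<r$ and $1\le j\le r$ are distinct modulo $p$, so $|\pi^V(E)|\le|E|-1$ for at least $r(r-1)\gg|E|^2$ directions $V$. At $s=a$, Conjecture \ref{conj} and Theorem \ref{thm:LPV} would allow only $O(|E|)$ such directions. Taking $p^s=|E|-\frac12$ in the same example shows that the denominator in Theorem \ref{thm:main} cannot be replaced by $p^a$.

Second, the proof of Theorem \ref{thm:compare} uses the field only through the fact that $1,2,\dots,2N-1$ are nonzero in it. It therefore applies to finite sets over any field of characteristic zero or at least $2N$. The set $\F_p^2\subset\F_{p^2}^2$, with $N=p$ and $t=p+1$, shows that a condition on the characteristic is necessary.

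\section{Proof of the comparison theorem (Theorem \ref{thm:compare})}

We may assume that $W$ is not one of the $t$ given directions, since otherwise $|\pi^W(E)|\le N$. After a linear change of coordinates, $W$ is vertical and the given directions are spanned by the vectors $(1,\lambda)$, where $\lambda$ runs over a set $\Lambda\subset\F_p$ of size $t$. For $\lambda\in\Lambda$, define
\[
P_\lambda(x,y):=\prod_{c\in\{v-\lambda u\,:\,(u,v)\in E\}}(y-\lambda x-c).
\]
This polynomial is nonzero, has degree at most $N$, vanishes on $E$, and satisfies
\begin{equation}\label{eq:constant}
(\partial_x+\lambda\partial_y)P_\lambda=0.
\end{equation}
All polynomials and derivatives are formal. Let $\Pol_d$ be the space of polynomials in $\F_p[x,y]$ of total degree less than $d$, so that $\dim\Pol_d=d(d+1)/2$. Put $m:=\lfloor t/4\rfloor$.

The first lemma produces a polynomial with many vanishing vertical derivatives.

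\begin{lemma}\label{lem:construct}
There is a nonzero $f\in\Pol_{2N}$ such that $\partial_y^jf$ vanishes on $E$ for all $0\le j\le m$.
\end{lemma}

\begin{proof}
Given $g_\lambda\in\Pol_N$ for $\lambda\in\Lambda$, set
\[
F_i:=\sum_{\lambda\in\Lambda}\lambda^iP_\lambda g_\lambda\in\Pol_{2N}\qquad(i\ge0),
\]
with the convention $0^0=1$. Since $\dim\Pol_{2N}<4\dim\Pol_N$, we have $m\dim\Pol_{2N}<t\dim\Pol_N$. Hence we can choose the $g_\lambda$, not all zero, so that $F_i=0$ for all $i<m$. The Vandermonde matrix $(\lambda^i)_{0\le i<t,\,\lambda\in\Lambda}$ is invertible, so some $F_i$ is nonzero. Let $k$ be the least index with $F_k\ne0$, and put $f:=F_k$. Note that $k\ge m$.

Let $0\le j\le k$. By \eqref{eq:constant} and the binomial theorem,
\begin{align*}
\sum_{\lambda\in\Lambda}\lambda^{k-j}P_\lambda\cdot(\partial_x+\lambda\partial_y)^jg_\lambda
&=\sum_{\lambda\in\Lambda}\lambda^{k-j}(\partial_x+\lambda\partial_y)^j(P_\lambda g_\lambda)\\
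&=\sum_{i=0}^j\binom ji\partial_x^i\partial_y^{j-i}F_{k-i}
=\partial_y^jf,
\end{align*}
where the last step uses the minimality of $k$. The left side vanishes on $E$ because every $P_\lambda$ does.
\end{proof}

Fix such an $f$, and let $E'$ be the set of $(u,v)\in E$ for which $f(u,y)$ is not the zero polynomial in $y$. The second lemma shows that $E'$ is small.

\begin{lemma}\label{lem:count}
We have $(m+1)|E'|\le8N^2$.
\end{lemma}

\begin{proof}
Fix distinct $\lambda,\lambda'\in\Lambda$. For $e\in E$, let $\delta_e$ be the product of those linear factors in the definitions of $P_\lambda$ and $P_{\lambda'}$ that do not vanish at $e$. Then $\deg\delta_e<2N$ and $\delta_e(e)\ne0$. Moreover, $\delta_e$ vanishes at every other point of $E$, since a point is determined by the values of $y-\lambda x$ and $y-\lambda'x$. The polynomials
\[
\delta_e\,\partial_y^jf\qquad(e\in E',\ 0\le j\le m)
\]
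lie in $\Pol_{4N-1}$, which has dimension less than $8N^2$. It is therefore enough to show that they are linearly independent.

Suppose they are not. Grouping the terms of a nontrivial relation by $j$ gives
\begin{equation}\label{eq:relation}
\sum_{j=0}^Jh_j\,\partial_y^jf=0,\qquad h_j=\sum_{e\in E'}c_{e,j}\delta_e,
\end{equation}
where $J\le m$ and $c_{e,J}\ne0$ for some $e=(u,v)\in E'$. For this $e$, we have $h_J(e)=c_{e,J}\delta_e(e)\ne0$.

Let $\mu$ be the order of vanishing of the nonzero polynomial $f(u,y)$ at $y=v$. As $\mu<2N\le p$, the derivative $(\partial_y^jf)(u,y)$ vanishes at $y=v$ to order exactly $\mu-j$ for each $0\le j\le\mu$. In particular $(\partial_y^\mu f)(e)\ne0$, so $\mu>m\ge J$ by Lemma \ref{lem:construct}. Now set $x=u$ in \eqref{eq:relation}. The term with $j=J$ vanishes at $y=v$ to order exactly $\mu-J$, while all the other terms are divisible by $(y-v)^{\mu-J+1}$. So the sum is not zero, a contradiction.
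\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
As a polynomial in $y$, $f$ has a nonzero coefficient in $\F_p[x]$, of degree less than $2N$. Hence $f(u,y)$ is the zero polynomial for fewer than $2N$ values of $u$. Every other vertical line that meets $E$ contains a point of $E'$. Since $m+1>t/4$, Lemma \ref{lem:count} gives
\[
|\pi^W(E)|\le2N+|E'|\le2N+\frac{32N^2}{t}.\qedhere
\]
\end{proof}

\section{Proof of the exceptional set theorem (Theorem \ref{thm:main})}

It remains to find one large projection, and to treat the case in which $p^s$ is comparable to $|E|$. Both follow from counting pairs of points, in the spirit of \cite[Proposition 3.1]{LPV}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $n=|E|$, $N=\lfloor p^s\rfloor$, and $t=|T_s^{1,2}(E)|$. Since $p^{2s}\ge p^a$, the claimed bound exceeds $1$, and we may assume that $t\ge2$.

A line containing $r\ge1$ points of $E$ contains $\binom r2\ge r-1$ pairs of them. So at least $n-|\pi^V(E)|$ pairs of points of $E$ span a line parallel to $V$. Each pair determines a single direction, and therefore
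\begin{equation}\label{eq:pairs}
\sum_V\bigl(n-|\pi^V(E)|\bigr)\le\binom n2<\frac{n^2}2,
\end{equation}
where all the summands are nonnegative.

If $n\le8N$, then \eqref{eq:pairs} gives $t(n-p^s)\le n^2/2\le32p^{2s}$, which suffices.

If $n>8N$, then $2N<n\le p$, so Theorem \ref{thm:compare} applies. There are $p+1>n$ directions, so by \eqref{eq:pairs} some direction $W$ has $|\pi^W(E)|>n/2$. Hence
\[
\frac n2<2N+\frac{32N^2}t<\frac n4+\frac{32N^2}t,
\]
and $t<128N^2/n\le128\,p^{2s}/(p^a-p^s)$.
\end{proof}

\end{document}
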